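\documentclass[english]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}

\title[Lipschitz trivial values of complex polynomials]{An elementary note on
complex polynomials with a bi-Lipschitz trivial value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14B05, 32S15}
\keywords{complex polynomials, distance between levels, bi-Lipschitz trivialization}

\begin{document}

\begin{abstract}
Fernandes, Grandjean and Soares proved that the non-constant complex polynomials
with a bi-Lipschitz trivial value are exactly those which depend on a single variable.

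We derive their theorem from the formulas for the sum and the product of the roots
of a polynomial in one variable. The argument needs only two levels at positive
distance from each other.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Thom \cite{Tho}, a non-constant polynomial $f:\C^n\to\C$ is a locally
trivial smooth fibration over the complement of a finite set of values. On the metric
side, Mostowski's stratifications \cite{Mos} provide local bi-Lipschitz
trivializations of complex analytic sets along their strata. For $n\geq 2$ the levels
of $f$ are unbounded, and neither result tells whether $f$ has a bi-Lipschitz
trivialization on the whole preimage of a small disc.

Fernandes, Grandjean and Soares \cite{FGS} showed that this almost never happens.
Following them, we call $f$ a \emph{polynomial in a single variable} when its
derivatives along $n-1$ linearly independent vectors of $\C^n$ vanish identically.
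Equivalently, $f(\bx)=P(x_1)$ in suitable linear coordinates. The purpose of this note
is to give a short proof of their result.

\smallskip\noindent
{\bf Theorem \ref{thm:main}.} \emph{Let $f:\C^n\to\C$ be a non-constant polynomial.
Some value of $f$ is bi-Lipschitz trivial if and only if $f$ is a polynomial in a
single variable.}

\medskip
The theorem is restated in \cite{FGS} in terms of the distance between levels, with
finitely many values left out. Our proof leaves none out: \emph{if $f$ is not a
polynomial in a single variable, then}
$$
\dist(f^{-1}(s),f^{-1}(t))=0 \quad\mbox{\emph{for all }} s,t\in\C.
$$

\medskip
We know of two earlier proofs. The one in \cite{FGS} studies tangent cones at
infinity, compares the Puiseux expansions of an equisingular family of plane curves,
and ends with an induction on $n$. A much shorter one is due to Costa, Grandjean and
Michalska \cite{CGM}, whose theorem also covers real and complex polynomial mappings.
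They parametrize an arc of a level tending to a given point at infinity, truncate it
to a polynomial arc, and move the latter in a dominant family. The bound on the
derivatives of $f$ in a tube around the level then shows that $f$ is constant in the
direction of that point. The dimension of the set of points at infinity gives the
number of such directions.

The proof below uses no point at infinity, no parametrization of arcs, no dimension
theory and no induction. We cut one level by parallel lines. The sum of the roots is
an affine function of the base point of the line, and the product of the roots bounds
this function on any level at positive distance from the first. The fundamental
theorem of algebra then gives the conclusion. The estimate involved is classical
(see \cite[Lemma 11.1.4]{Hor} and the remark in Section \ref{section:distance});
our contribution is the observation that it settles the question. None of the results
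cited is used in the proofs.

\medskip
Section \ref{section:trivial} contains the definition and the two routine facts about
it. Section \ref{section:distance} proves the estimate, and Section \ref{section:main}
deduces the theorem.

\section{Local bi-Lipschitz triviality and examples}\label{section:trivial}

From now on $f:\C^n\to\C$ is a polynomial of degree $d\geq 1$. We write
$X_Z:=f^{-1}(Z)$ for $Z\subset\C$, and $X_t:=f^{-1}(t)$ for $t\in\C$. Subsets of
$\C^n$ carry the ambient Euclidean distance, and subsets of $\C^n\times\C$ carry the
distance $|\bx-\bx'|+|t-t'|$.

Recall that \emph{a polynomial function on a complex affine space which omits a value
is constant}. Indeed, it is constant on every line by the fundamental theorem of
algebra. In particular no level $X_t$ is empty.

\begin{definition}[\cite{FGS}]\label{def:trivial}
A value $c$ of $f$ is \emph{bi-Lipschitz trivial} if, for some neighbourhood $\cV$ of
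$c$, there is a bi-Lipschitz homeomorphism $\Phi:X_c\times\cV\to X_\cV$ satisfying
$f(\Phi(\bx,t))=t$.
\end{definition}

As in \cite{FGS}, we retain only one consequence of this property.

\begin{lemma}\label{lem:separated}
If $\cV$ is as in Definition \ref{def:trivial}, then $\dist(X_s,X_t)>0$ for all
distinct $s,t\in\cV$.
\end{lemma}
\begin{proof}
The restriction of $f$ to $X_\cV$ is the second component of $\Phi^{-1}$, so it is
$L$-Lipschitz for some $L>0$. Hence $\dist(X_s,X_t)\geq|s-t|/L$.
\end{proof}

The next statement, also noted in \cite{FGS}, is the easy half of the theorem.

\begin{proposition}\label{prop:single}
If $f$ is a polynomial in a single variable, then all but finitely many of its values
are bi-Lipschitz trivial.
\end{proposition}
\begin{proof}
Linear automorphisms are bi-Lipschitz, so we may assume that $f(\bx)=P(x_1)$. Take $c$
outside the finite set of critical values of $P$, and write
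$P^{-1}(c)=\{w_1,\ldots,w_d\}$. Let $\sigma_j$ be the local holomorphic inverse of $P$
with $\sigma_j(c)=w_j$. For a small closed disc $\cV$ centred at $c$, the compact sets
$\sigma_j(\cV)$ are pairwise disjoint, and they cover $P^{-1}(\cV)$ because $P$ has
degree $d$. Thus
$$
P^{-1}(c)\times\cV\to P^{-1}(\cV),\qquad (w_j,t)\mapsto\sigma_j(t),
$$
is a bijection, whose inverse is $w\mapsto(w_j,P(w))$ on $\sigma_j(\cV)$. Both maps are
locally Lipschitz on compact sets, hence Lipschitz. The product of this bijection with
the identity of $\C^{n-1}$ is the required trivialization.
\end{proof}

The basic counter-example of \cite{FGS} is $f(x,y)=xy$. The points $(r,s/r)\in X_s$
and $(r,t/r)\in X_t$ approach each other as $r\to\infty$, so by Lemma
\ref{lem:separated} no value is bi-Lipschitz trivial.

\section{Distance from a point to a level}\label{section:distance}

The only computation we need is the following.

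\begin{lemma}\label{lem:roots}
For each $t\in\C$ there is a non-constant affine function $\ell:\C^n\to\C$ such that
\begin{equation}\label{eq:estimate}
|\ell(\bx)|\cdot\dist(\bx,X_t)^{d-1}\leq d\,|f(\bx)-t|
\quad\mbox{for all } \bx\in\C^n\setminus X_t.
\end{equation}
\end{lemma}
\begin{proof}
Let $f_d$ be the homogeneous part of degree $d$ of $f$, and fix a unit vector $\bv$
with $a:=f_d(\bv)\neq0$. For $\bx\in\C^n$, expand and factor with respect to $z\in\C$:
$$
f(\bx+z\bv)-t \;=\; az^d+\ell(\bx)z^{d-1}+\cdots \;=\; a(z-z_1)\cdots(z-z_d).
$$
The left-hand side has total degree $d$ in $(\bx,z)$, so the coefficient $\ell$ is an
affine function. Comparing the coefficients of $z^{d-1}$, and setting $z=0$, we get
$$
\ell(\bx)=-a(z_1+\cdots+z_d)
\qquad\mbox{and}\qquad
|f(\bx)-t|=|az_1\cdots z_d|.
$$
Replacing $\bx$ by $\bx+\bv$ subtracts $1$ from each root. Therefore
$\ell(\bx+\bv)=\ell(\bx)+da$, and $\ell$ is not constant.

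Each point $\bx+z_k\bv$ lies in $X_t$, so $|z_k|\geq\dist(\bx,X_t)$. Using this for
the $d-1$ indices $k$ different from a given $j$, we find
$$
|az_j|\cdot\dist(\bx,X_t)^{d-1}\leq|az_1\cdots z_d|=|f(\bx)-t|.
$$
Summing over $j$ gives \eqref{eq:estimate}.
\end{proof}

\noindent
{\bf Remark.} Both ingredients of this lemma are old. The set $\{\ell=0\}$ consists of
the centroids of the sections of $X_t$ by the lines of direction $\bv$, counted with
multiplicity; for a plane curve it is one of Newton's diameters. Moreover
$\ell=\partial_\bv^{\,d-1}(f-t)/(d-1)!$. Up to the constant, \eqref{eq:estimate} is
thus the case $|\alpha|=d-1$, $Q=f-t$ of the inequality
$$
|\partial^\alpha Q(\bx)|\cdot\dist(\bx,Q^{-1}(0))^{|\alpha|}\leq C_{n,d}\,|Q(\bx)|
$$
for polynomials $Q$ of degree $d$, familiar from the theory of hypoelliptic operators
\cite[Lemma 11.1.4]{Hor}.

\section{Main result}\label{section:main}

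We can now treat all dimensions and all degrees at once.

\begin{theorem}[\cite{FGS}]\label{thm:main}
Let $f:\C^n\to\C$ be a non-constant polynomial. Some value of $f$ is bi-Lipschitz
trivial if and only if $f$ is a polynomial in a single variable.
\end{theorem}

The ``if'' part is Proposition \ref{prop:single}. The ``only if'' part is obtained by
combining Lemma \ref{lem:separated} with the next lemma.

\begin{lemma}\label{lem:main}
If $\dist(X_s,X_t)>0$ for one pair of values $s,t$, then $f$ is a polynomial in a
single variable.
\end{lemma}
\begin{proof}
Put $\delta:=\dist(X_s,X_t)$, and let $\ell$ be the affine function given by Lemma
\ref{lem:roots} for the value $t$. By \eqref{eq:estimate},
$$
|\ell(\bx)|\leq M:=\frac{d\,|s-t|}{\delta^{d-1}}\quad\mbox{for all }\bx\in X_s.
$$
So whenever $|w|>M$, the polynomial $f$ omits the value $s$ on the hyperplane
$\{\ell=w\}$, and is therefore constant on it. Let $\xi_2,\ldots,\xi_n$ be a basis of
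the common direction of these hyperplanes. The polynomials $\partial_{\xi_j}f$ vanish on
the non-empty open set $\{|\ell|>M\}$, hence they vanish identically.
\end{proof}

\noindent
{\bf Remark.} Lemma \ref{lem:separated} remains true if $\Phi^{-1}$ is merely uniformly
continuous. Theorem \ref{thm:main} therefore also holds for trivializations which are
uniformly continuous in both directions. On the other hand, the argument is specific to
complex functions, and it does not recover the results of \cite{CGM} on mappings or on
real polynomials. The function $x^2+y^2$ shows that Lemma \ref{lem:main} fails
over $\R$.

\end{document}
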